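# Perfect Hashing with Optimal Bucket Sizes: The Exact Cost of Bucket Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimal perfect hash function is a bijection from a given set of $n$ keys to $\{1,\dots,n\}$. Bucket placement builds one by hashing the keys into $B=n/\lambda$ buckets and searching for a collision-free seed for each bucket. In their analysis of PHOBIC, Hermann, Lehmann, Pibiri, Sanders and Walzer determine the optimal construction work up to a factor $e^{\varepsilon\lambda}$, for fixed $\lambda$ and large $n$.

We determine it up to a factor $1+o(1)$. Apart from the coupon collector term for buckets of size one, the optimum is $(e^{\gamma}+o(1))\,ne^\lambda/\lambda$ hash evaluations, where $\gamma$ is Euler's constant. This holds whenever $\lambda\to\infty$ and $\lambda=o(n^{2/5}/\ln^2 n)$, and the exponent $2/5$ is best possible. We also settle the open question of whether PHOBIC's unperturbed bucket assignment function is good. It has the optimal order, with constant $3.477\ldots$ in place of $e^\gamma=1.781\ldots$, and its rescaled version has the optimal order at every fixed load factor below one.

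## 1 Introduction

A *perfect hash function* sends $n$ given keys to distinct positions in a table of size $m$. It is *minimal* if $m=n$, which we assume except in Theorem 5. Such a function can be stored in about $\log_2e$ bits per key, but getting close to this bound takes construction time. This paper asks how much time is needed by the technique behind several of the fastest-to-query constructions.

**Perfect Hashing Through Bucket Placement.** The keys are hashed to $B$ buckets of average size $\lambda=n/B$. For one bucket after another, seeds are tried until all keys of the bucket land on distinct free positions. Only the seeds are stored, at $\log_2e+O(\frac{\log\lambda}{\lambda})$ bits per key [7]. Thus $\lambda$ controls the space, and the expected sizes of the individual buckets can be tuned to minimize the work.

**The Known Bounds.** Hermann et al. [7] describe the expected sizes by a *bucket assignment function* and single out
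$$\beta_*(x)=x+(1-x)\ln(1-x).$$
Their main theorem bounds the work of the perturbation $\varepsilon x+(1-\varepsilon)\beta_*(x)$ by $ne^{\lambda(1+O(\varepsilon))}$ plus a coupon collector term, for $\lambda\ge\lambda_0(\varepsilon)$ and $n\ge n_0(\lambda,\varepsilon)$. Their lower bound for arbitrary assignments is $\Omega(ne^\lambda/\lambda)$. They leave open how $\beta_*$ itself behaves and which perturbation is best.

**Contribution.** We close the gap between the two bounds, including the leading constant (Theorems 1 and 2). We find the leading constant for $\beta_*$, which is about $1.95$ times the optimum (Theorem 3). Our analysis lets $\lambda$ grow with $n$, and it shows that the optimum changes its form near $\lambda=n^{2/5}$ (Theorem 4). Finally, we confirm, up to a constant factor, the heuristic of [7] for non-minimal functions (Theorem 5).

## 2 Related Work

We discuss the work closest to our question. The survey [9] covers the field.

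**Bucket Placement.** The technique goes back to FCH [3] and to Pagh's hash-and-displace [11]. CHD [1] uses buckets of equal expected size, while FCH and PTHash [12] use two expected sizes. To our knowledge, the bounds for PHOBIC [7] are the best known for general size distributions. We take the cost model from that paper, along with three ideas: the product of all success probabilities is fixed, the work is governed by the load reached after each size class, and it helps to cap the largest expected size.

**Variants.** PtrHash [4] adds evictions. PHast [2] and PHastR [13] pass unplaced buckets to further levels. Bucket placement has also been extended to $k$-perfect hashing [5, 6]. In [6], the balancing condition behind $\beta_*$ is adopted without a proof of optimality.

**Other Techniques.** CONSENSUS [10], combined with recursive splitting, has construction time linear in the inverse of the space overhead, at the price of slower queries. A succinct theoretical construction is due to Hagerup and Tholey [8]. Our lower bounds do not apply to these algorithms.

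## 3 Optimal Bucket Sizes

Throughout, $n\to\infty$, the integer $B\le n$ may depend on $n$, and $\lambda=n/B$. Hash functions are fully random, and *whp* means with probability $1-O(1/n)$. The letter $\gamma$ always denotes Euler's constant $0.5772\ldots$. All proofs are in the appendix.

### 3.1 Bucket Assignment Functions and Their Work

A *bucket assignment function* is a convex increasing function $\beta:[0,1]\to[0,1]$ with $\beta(0)=0$. A key with uniform hash $x\in(0,1]$ goes to bucket $\lceil B\beta(x)\rceil$. We allow $\beta(1)<1$, which may leave buckets unused. Up to renumbering, every probability distribution on the buckets arises this way.

Bucket $i$ has size $S_i$ and expected size $\mu_i$, where $\mu_1\ge\dots\ge\mu_B$. Let $s_1,\dots,s_B$ be the sizes in placement order. Unless stated otherwise, this is the order $s_1\ge\dots\ge s_B$, which minimizes the total work [7]. After the $i$-th placement, $f_i=n-s_1-\dots-s_i$ positions are free.

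A seed is tested key by key and abandoned at the first collision. Given the sizes, the expected number of hash evaluations for the $i$-th placement is, as in [7],
$$c_i=\sum_{j=1}^{s_i}\frac{n^j}{(f_i+1)(f_i+2)\cdots(f_i+j)}.\tag{1}$$
Following [7], we split the total work $w=\sum_ic_i$ into the cost $w_{\rm coupon}$ of the buckets of size one and the rest,
$$W=\sum_{i:\,s_i\ge2}c_i .$$
We always have $w_{\rm coupon}\le n(1+\ln n)$. This is $o(Be^\lambda)$ once $\lambda\ge2\ln\ln n$, and then the results below also hold with $w$ in place of $W$.

### 3.2 The Optimal Work

Our main result is the following matching pair of bounds.

**Theorem 1.** *Let $\lambda\to\infty$ with $\lambda=o(\sqrt n)$. For all bucket sizes and all placement orders,*
$$W\ge(e^\gamma-o(1))\,Be^\lambda.$$

**Theorem 2.** *Let $\lambda\to\infty$ with $\lambda=o(n^{2/5}/\ln^2n)$. There are bucket assignment functions, depending on $n$ and $\lambda$, for which*
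$$W\le(e^\gamma+o(1))\,Be^\lambda\quad\text{whp}.$$

In this range, hashing keys to buckets is therefore asymptotically as good as choosing the actual bucket sizes freely. The functions are given explicitly by (8) in the appendix. Next we turn to $\beta_*$.

**Theorem 3.** *Let $\lambda=o(\ln^2n)$ and use $\beta_*$. Then $W=O(Be^\lambda)$ whp, with an absolute constant. If also $\lambda\to\infty$, then whp*
$$W=(C_*+o(1))\,Be^\lambda,\qquad C_*=\int_0^\infty e^{t-t^2/2}\,dt=3.477\ldots$$

By [7], every other fixed smooth function loses a factor $e^{\Omega(\lambda)}$. So the dependence on $\lambda$ in Theorem 2 is necessary. The next theorem shows that the exponent $2/5$ is necessary too. Put
$$\xi=\min\{\lambda^{5/4}n^{-1/2},\ \lambda^{1/2}\}.$$

**Theorem 4.** *Let $n^{2/5}\ln^3n\le\lambda\le n/100$. Every bucket assignment function has $W\ge Be^{\lambda+\xi/\ln^2n}$ with probability $1-o(1)$. Some bucket assignment function has $W\le Be^{\lambda+O(\xi\ln^{5/2}n)}$ whp.*

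**Theorem 5.** *Fix $\alpha\in(0,1)$, let the table have size $m=n/\alpha$, and put $L=\lambda\beta_*(\alpha)/\alpha$. All bucket sizes and orders give $w=\Omega(Be^L)$. If $\lambda=o(\ln^2n)$, the function $\beta_*(\alpha x)/\beta_*(\alpha)$ gives $w=O(Be^L)$ whp. The constants depend only on $\alpha$.*

**What we do not prove.** We give no rate for the $o(1)$ terms, so we claim no speedup at the small values of $\lambda$ used in practice. We do not determine the logarithmic factors in Theorem 4 or the leading constant in Theorem 5.

**Intuition: Where the constants come from.** Suppose that the buckets of expected size at most $\mu$ receive a fraction $\exp(-(\lambda+v(\lambda/\mu))/\mu)$ of the keys. The choice $v=0$ is $\beta_*$. To first order, $B$ buckets suffice if $\int_0^\infty te^{-t}v(t)\,dt\ge0$. The work turns out to be about $I(v)Be^\lambda$, where
$$I(v)=\int_0^\infty e^{v(t)+t-t^2/2}\,dt .$$
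The term $t-t^2/2$ arises because actual sizes are random integers scattered around the expected sizes. Minimizing $I(v)$ under the constraint gives
$$v_*(t)=\gamma+\ln t-2t+t^2/2,\qquad I(v_*)=e^\gamma .$$
Roughly speaking, the best perturbation replaces the slope $t=-\ln(1-x)$ of $\beta_*$ by $t\,(1-v_*(t)/\lambda)$.

## 4 Conclusion and Future Work

With the best bucket sizes, bucket placement needs $(e^\gamma+o(1))e^\lambda$ hash evaluations per bucket, and $\beta_*$ is asymptotically within a factor of two of this. It would be useful to test whether the correction $v_*$ helps in implementations. It also remains to find the leading constants for non-minimal and for $k$-perfect hashing.

## A Full Proofs

We assume throughout that $n$ is large. A key that is placed when $u$ positions are free has *weight* $\ln(n/u)$. The $i$-th placement has total weight $\ell_i=\sum_{f_i<u\le f_{i-1}}\ln(n/u)$, and a seed succeeds for it with probability $e^{-\ell_i}$. By Stirling's formula,
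$$\sum_i\ell_i=\ln(n^n/n!)\ge n-\ln n.\tag{2}$$
For a non-empty bucket, (1) can be written as
$$c_i=\kappa_ie^{\ell_i},\qquad \kappa_i=\sum_{j=0}^{s_i-1}\ \prod_{r=0}^{j-1}\frac{f_{i-1}-r}{n}\in[1,s_i].\tag{3}$$

We use Bernstein's inequality in the following form. Consider a sum of independent variables, each within $b$ of its mean, with total variance $V$. With probability $1-n^{-4}$, the sum deviates from its mean by $O(\sqrt{V\ln n}+b\ln n)$. In particular, whp, for all $i$,
$$|\sqrt{S_i}-\sqrt{\mu_i}|=O(\sqrt{\ln n})\quad\text{and}\quad|\sqrt{s_i}-\sqrt{\mu_i}|=O(\sqrt{\ln n}).\tag{4}$$
The second bound follows from the first, because sorting a vector does not increase its maximum distance to a sorted vector.

### A.1 Proof of Theorem 1

Convexity and (2) suggest a cost of at least $e^\lambda$ per bucket. We account for two further losses: testing a seed costs $\kappa_i$ evaluations, and integer sizes cannot balance the costs exactly.

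Let $h(z)=e^z-1-z\ge0$. For $s_i\ge2$ put
$$z_i=\ell_i+\ln\kappa_i-\lambda-\gamma,\qquad d_i=\ln\kappa_i+h(z_i)\ge0 .$$
Then $c_ie^{-\lambda-\gamma}=1+\ell_i-\lambda-\gamma+d_i$. For $s_i\le1$ put $d_i=\lambda+\gamma-1-\ell_i$, so that the right side of this identity vanishes. Summing and using (2) gives
$$We^{-\lambda-\gamma}\ge(1-\gamma)B-\ln n+\sum_id_i .$$
Only buckets of size one can have $d_i<0$. Their negative parts sum to at most $\sum_{u\ge1}(\ln(n/u)-\lambda+1)_+\le ne^{1-\lambda}=o(B)$. It therefore suffices to show
$$\sum_i(d_i)_+\ge(\gamma-o(1))B.\tag{5}$$

**A bound for each bucket.** Fix $R>1$. Constants may depend on $R$. For $t\in[1/R,R]$ let $q(t)=-\ln(1-e^{-t})$ and
$$P(t,\theta)=\min_{s\in\mathbb Z}h\big((s-\theta)t+q(t)-\gamma\big),\qquad \Delta(t)=q(t)+P(t,\lambda/t).$$
The function $P$ is continuous and has period $1$ in $\theta$. Hence $0\le\Delta\le C$ for a constant $C$.

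The sets $J_i=\{t\in[1/R,R]:f_i<ne^{-t}\le f_{i-1}\}$ partition $[1/R,R]$. Substituting $u=ne^{-t}$ gives
$$B\int_{J_i}te^{-t}\,dt\le\frac1\lambda\int_{f_i}^{f_{i-1}}\min\{R,\ln(n/u)\}\,du\le\frac{\ell_i+R}{\lambda}.\tag{6}$$
We claim that, uniformly over all $i$ with $J_i\neq\emptyset$,
$$d_i\ge B\int_{J_i}te^{-t}\Delta(t)\,dt-o(1).\tag{7}$$

*Case $|\ell_i-\lambda|\ge\sqrt\lambda$.* We show $d_i\ge|\ell_i-\lambda|-1$. For $\ell_i<\lambda$ this follows from $h(z)\ge-1-z$, or from the definition if $s_i=1$. For $\ell_i>\lambda$ we have $s_i\ge2$, since a bucket of size one with $J_i\ne\emptyset$ has $\ell_i\le R$. The bound then follows from $z_i\ge\ell_i-\lambda-1$ and $h(z)\ge z$ for $z\ge2$. By (6), the right side of (7) is only $O(1+|\ell_i-\lambda|/\lambda)$, so (7) holds.

*Case $|\ell_i-\lambda|<\sqrt\lambda$.* Since $\ell_i\ge\binom{s_i}2/n$, we have $s_i=o(n)$. Let $t\in J_i$. All $u\in[f_i,f_{i-1}]$ satisfy $\ln(n/u)=t+O(s_i/n)$. Therefore $s_i=\Theta(\lambda)$ and
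$$\ell_i=s_it+O(\lambda^2/n)=s_it+o(1).$$
Comparing (3) with the geometric sums of ratios $f_i/n$ and $f_{i-1}/n$ gives $\ln\kappa_i=q(t)+o(1)$. As $\min\{h,C\}$ is uniformly continuous, $d_i\ge\Delta(t)-o(1)$ for every $t\in J_i$. The right side of (6) is $1+o(1)$, so (7) follows.

**Averaging.** Let $z_0$ satisfy $e^{z_0}=t/(e^t-1)$, so that $h(z_0)=h(z_0+t)$. By convexity, the minimum of $h$ on an arithmetic progression of step $t$ is attained in $[z_0,z_0+t)$. Thus
$$q(t)+\int_0^1P(t,\theta)\,d\theta=q(t)+\frac1t\int_{z_0}^{z_0+t}h(z)\,dz=q(t)-z_0-\frac t2=\frac t2-\ln t .$$
As $\lambda\to\infty$, we may replace $P(t,\lambda/t)$ by its mean over $\theta$ when integrating over $[1/R,R]$. To see this, substitute $y=1/t$, cut the range into periods of length $1/\lambda$, and use uniform continuity. Summing (7) now yields
$$\frac1B\sum_i(d_i)_+\ge\int_{1/R}^Rte^{-t}\Big(\frac t2-\ln t\Big)dt-o(1).$$
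Since $\int_0^\infty te^{-t}\ln t\,dt=1-\gamma$, the integral tends to $\gamma$ as $R\to\infty$. This proves (5). ∎

### A.2 Proof of Theorem 2

We state three lemmas, derive the theorem from them, and then prove the lemmas. Let $K_s$ be the number of keys in buckets of size at most $s$. For $s\ge1$ let
$$T_s=\sum_{i:\,s_i>s}\Big(\frac n{f_i+1}\Big)^{s+1}.$$

**Lemma 6 (Work Lemma).** *For every $r$, the buckets with $2\le s_i\le r$ cost at most $T_1+\sum_{1\le s<r}T_s$. If $K_s>s$, then*
$$T_s\le\frac n{s(s+1)}\Big(\frac{K_s-s}n\Big)^{-s}.$$

We specify assignments through the share of keys in buckets of expected size at most $\mu$. A *profile* is a non-decreasing, locally Lipschitz function $G:(0,\infty)\to[0,1]$ with $G(\infty)=1$ that satisfies
$$\lambda\int_0^\infty G(\mu)\mu^{-2}\,d\mu\le1\qquad\text{and}\qquad\mu G'(\mu)\le C_0\ \text{ almost everywhere},$$
where $C_0$ is a constant. Put
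$$M(x)=\inf\{\mu:G(\mu)\ge1-x\},\qquad\beta_G(x)=\int_0^x\frac{\lambda}{M(y)}\,dy .$$
Then $M$ is non-increasing and $\{x:M(x)\le\mu\}$ has length $G(\mu)$. Consequently $\beta_G(1)=\lambda\int G(\mu)\mu^{-2}d\mu\le1$, and $\beta_G$ is a bucket assignment function. The profile $e^{-\lambda/\mu}$ gives $\beta_*$.

Let $\Gamma_s$ denote a sum of $s$ independent exponential variables of mean $1$.

**Lemma 7 (Concentration Lemma).** *Under $\beta_G$, whp, for all $1\le s\le n$,*
$$K_s=n\,\mathbb E\,G(\Gamma_s)+O\big(s^{1/4}\sqrt{n\ln n}+s\ln n\big).$$
*The constant depends only on $C_0$.*

**Lemma 8 (Smoothing Lemma).** *Fix a continuous function $v$ on $(0,\infty)$ with $\|v\|=\sup|v|<\infty$. For $L>0$ put*
$$G_L(\mu)=\exp\Big(-\frac{L+v(L/\mu)}\mu\Big),\qquad F_s=\mathbb E\,G_L(\Gamma_s).$$

*(i) For all $s\ge1$, we have $F_s^{-s}\le\exp(L-\frac L{s+1}+3+\|v\|)$.*

*(ii) As $L\to\infty$, we have $F_s^{-s}=\exp(L+v(t)+t-t^2/2+o(1))$, uniformly for $t=L/s$ in compact subsets of $(0,\infty)$.*

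*(iii) The sum $\sum_{s\ge1}\frac{F_s^{-s}}{s(s+1)}$ is at most $2e^{3+\|v\|}e^L/L$. As $L\to\infty$, it equals $(I(v)+o(1))e^L/L$.*

The lemmas give the following bound, which we also need for Theorem 4.

**Proposition 9.** *Fix $\varepsilon>0$ and let $\lambda\to\infty$ with $\lambda\le n^{2/3}$. Some bucket assignment function has $W\le B\exp(\lambda+\gamma+\varepsilon+2\xi\ln^{5/2}n)$ whp.*

In the range of Theorem 2 we have $\xi\ln^{5/2}n=o(1)$. The bound on the failure probability below does not depend on $\varepsilon$. Letting $\varepsilon\to0$ slowly enough therefore proves Theorem 2.

*Proof of Proposition 9.* Direct integration gives $\int_0^\infty te^{-t}v_*(t)\,dt=\gamma+(1-\gamma)-4+3=0$ and $I(v_*)=e^\gamma$. Also, $v_*$ is increasing because $v_*'(t)=(t-1)^2/t$. Let $v$ equal $v_*$ on $[1/R,R]$, extended continuously by constants. By dominated convergence, we can fix $R$ so that
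$$\int_0^\infty te^{-t}v(t)\,dt\ge-\varepsilon/4,\qquad I(v)\le e^{\gamma+\varepsilon/4}.$$
Define
$$a=\frac{\ln^{3/2}n}{\lambda^{3/4}\sqrt n},\qquad\mu_-=\frac\lambda{8\ln n},\qquad\eta=a\lambda\ln n,\qquad L=\lambda(1+2\eta)+\frac\varepsilon2 .$$
Since $\lambda\le n^{2/3}$, we have $\eta=o(1)$ and $\lambda\eta=\xi\ln^{5/2}n$. We use $\beta_G$ for
$$G(\mu)=\min\{1,\ G_L(\mu)+a(\mu-\mu_-)_+\}.\tag{8}$$
The linear term is a margin that absorbs the error in Lemma 7.

**$G$ is a profile.** With $y=L/\mu$ we have $G_L=\exp(-y-yv(y)/L)$, and $yv(y)$ is Lipschitz. For large $L$, it follows that $G_L$ is increasing and $\mu G_L'(\mu)\le1$. Where $G<1$ we have $a\mu\le1+a\mu_-\le2$. So $C_0=3$ works.

For large $L$ we also have
$$\int_0^\infty\frac{G_L(\mu)}{\mu^2}\,d\mu=\frac1L\int_0^\infty e^{-y-yv(y)/L}\,dy\le\frac1L\Big(1+\frac\varepsilon{4L}+O(L^{-2})\Big)\le\frac1{L-\varepsilon/2}.$$
Since $n^{-1/2}/8\le a\mu_-\le1$, the margin adds at most
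$$\int_{\mu_-}^\infty\min\{1,a\mu\}\,\mu^{-2}\,d\mu=a\Big(1+\ln\frac1{a\mu_-}\Big)\le a\ln n.$$
Altogether, $\lambda\int G(\mu)\mu^{-2}d\mu\le\frac1{1+2\eta}+\eta\le1$.

**The margin suffices.** Let $\mu_+=\sqrt{\lambda/a}$, which is at least $\max\{\lambda,n^{1/5}\}$. For $\mu\ge2\mu_+$ we have
$$1-G_L(\mu)\le2\lambda/\mu\le a\mu_+\le a(\mu-\mu_-),$$
so $G(\mu)=1$. Thus $M\le2\mu_+$, all expected sizes are at most $2\mu_+$, and (4) gives $s_1\le4\mu_+$ whp.

For $2\mu_-\le\mu\le8\mu_+$ we have $1-G_L(\mu)=\Omega(\min\{1,\lambda/\mu\})=\Omega(a\mu)$, and hence $G(\mu)-G_L(\mu)=\Omega(a\mu)$. Moreover, $G\ge G_L$ everywhere, and $\Pr[s\le\Gamma_s\le2s]=\Omega(1)$. Therefore
$$n\,\mathbb E\,G(\Gamma_s)\ge nF_s+\Omega(nas)\qquad\text{for }2\mu_-\le s\le4\mu_+ .$$
In this range both error terms of Lemma 7 are $o(nas)$:
$$\frac{s^{1/4}\sqrt{n\ln n}}{nas}=\frac{(\lambda/s)^{3/4}}{\ln n}=O(\ln^{-1/4}n),\qquad\frac{s\ln n}{nas}=\frac{\lambda^{3/4}}{\sqrt{n\ln n}}\le\ln^{-1/2}n .$$
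So whp $K_s-s\ge nF_s$ for all $2\mu_-\le s<s_1$.

**The work.** For $1\le s<2\mu_-$ we use the trivial bound $T_s\le Bn^{2s}\le Be^{\lambda/2}$. There are at most $\lambda$ such terms. For the remaining $s<s_1$, Lemma 6 gives $T_s\le nF_s^{-s}/(s(s+1))$. In either case $T_1=o(Be^L)$, using Lemma 8(i) in the second. Lemma 8(iii) and $L\ge\lambda$ now give
$$W\le(I(v)+o(1))Be^L\le B\exp(\lambda+\gamma+\varepsilon+2\lambda\eta).\qquad∎$$

#### A.2.1 Proof of the Work Lemma

The $j$-th summand of (1) is at most $(n/(f_i+1))^j$. Over all buckets, the summands with $j=s+1$ therefore total at most $T_s$. The summands with $j=1$ from buckets of size at least two total at most $T_1$. This proves the first claim.

Number the buckets of size greater than $s$ backwards by $k=0,1,\dots$. The $k$-th has $f_i\ge K_s+k(s+1)$. Its term in $T_s$ is thus at most the mean of $(n/u)^{s+1}$ over the interval of length $s+1$ that ends at $K_s+k(s+1)+1$. These intervals do not overlap, so
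$$T_s\le\frac1{s+1}\int_{K_s-s}^\infty\Big(\frac nu\Big)^{s+1}du=\frac n{s(s+1)}\Big(\frac{K_s-s}n\Big)^{-s}.\qquad∎$$

#### A.2.2 Proof of the Concentration Lemma

**Expected sizes.** The integral of $n/M$ over the hash interval of a used bucket equals $1$, except that it may be smaller for the last one. Apart from that bucket, $\mu_i$ is therefore the harmonic mean of $M$ on the interval. This has two consequences.

First, let $\hat G(\mu)=\frac1n\sum_{i:\mu_i\le\mu}\mu_i$. Set aside the last used bucket and the bucket containing the left endpoint of $\{M\le\mu\}$. Every other bucket contributes equally to $\hat G(\mu)$ and to the length of $\{M\le\mu\}$. Each of the two exceptions contributes at most $\mu/n$ to either quantity. Hence
$$|\hat G(\mu)-G(\mu)|\le2\mu/n.\tag{9}$$

Second, let $0<y\le y'$. All but at most three buckets with $\mu_i\in[y,y']$ have their interval inside $\{y\le M\le y'\}$. Integrating $n/M$ over this set gives
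$$\#\{i:y\le\mu_i\le y'\}\le3+n\int_y^{y'}\frac{G'(\mu)}\mu\,d\mu\le3+C_0n\Big(\frac1y-\frac1{y'}\Big).\tag{10}$$

**Independent sizes.** For now, let the $S_i$ be independent Poisson variables with means $\mu_i$. Then $\Pr[S_i<s]=\Pr[\Gamma_s\ge\mu_i]$. Write $K_s=\sum_iX_i$ with $X_i=S_i\mathbf 1[S_i\le s]\in[0,s]$. By (9),
$$\mathbb EK_s=\sum_i\mu_i\Pr[S_i<s]=n\,\mathbb E\,\hat G(\Gamma_s)=n\,\mathbb E\,G(\Gamma_s)+O(s).$$
Since $X_i=\min\{S_i,s\}-s\mathbf 1[S_i>s]$, we have
$$\operatorname{Var}X_i\le2\mu_i+2s^2\Pr[S_i>s]\Pr[S_i\le s].$$
The product of the two probabilities is $\Pr[Z\le\mu_i\le Z']$, where $Z,Z'$ are independent copies of $\Gamma_{s+1}$. The gamma density gives $\mathbb E|1/Z-1/s|=s^{-2}\,\mathbb E|\Gamma_s-s|\le s^{-3/2}$. By (10),
$$\operatorname{Var}K_s\le2n+2s^2\big(3+2C_0ns^{-3/2}\big)=O(n\sqrt s+s^2).$$
Bernstein's inequality now gives the claim for all $s\le n$, with failure probability at most $n^{-3}$.

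The true sizes arise by conditioning on $\sum_iS_i=n$. This event has probability at least $1/(e\sqrt n)$, so the claim still holds whp. ∎

#### A.2.3 Proof of the Smoothing Lemma

(i) Let $L'=L+\|v\|$ and $Z=\Gamma_{s+2}$, so that $\mathbb EZ=s+2$ and $\mathbb E[1/Z]=1/(s+1)$. Comparing the densities of $\Gamma_s$ and $Z$ gives $F_s\ge\mathbb E[s(s+1)Z^{-2}e^{-L'/Z}]$. By Jensen's inequality,
$$\ln F_s\ge\ln\frac{s(s+1)}{(s+2)^2}-\frac{L'}{s+1}\ge-\frac3s-\frac{L'}{s+1}.$$
Multiplying by $-s$ gives the claim.

(ii) Let $Y=L/\Gamma_s$. The moments of the gamma distribution give
$$\mathbb E(Y-t)=\frac ts+O(s^{-2}),\qquad\mathbb E(Y-t)^2=\frac{t^2}s+O(s^{-2}),\qquad\mathbb E|Y-t|^3=O(s^{-3/2}).$$
By Taylor's theorem, $\mathbb Ee^{-Y}=e^{-t}\big(1-(t-t^2/2+o(1))/s\big)$. Uniformly in $Y$, we have
$$G_L(\Gamma_s)=e^{-Y}-Ye^{-Y}v(Y)/L+O(L^{-2}).$$
The function $ye^{-y}v(y)$ is bounded and uniformly continuous, and $Y-t\to0$ in probability. Hence
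$$F_s=e^{-t}\Big(1-\frac{v(t)+t-t^2/2+o(1)}s\Big).$$
Raising this to the power $-s$ gives the claim.

(iii) Define $\varphi_L(t)=e^{-L}F_s^{-s}$ for $t\in(\frac L{s+1},\frac Ls]$. The sum equals $\frac{e^L}L\int_0^L\varphi_L(t)\,dt$. By (i), $\varphi_L(t)\le e^{3+\|v\|-t/2}$, which gives the upper bound. By (ii) and dominated convergence, the integral tends to $I(v)$. ∎

### A.3 Proof of Theorem 3

The function $\beta_*$ creates buckets of expected size up to about $\sqrt{2\lambda n}$. Lemma 7 is too coarse for these, so we treat them directly. Put $\sigma_i=(\mu_1+\dots+\mu_i)/n$. Under $\beta_*$,
$$n\int_{\sigma_{i-1}}^{\sigma_i}\beta_*'(x)\,dx=\lambda,\qquad\text{where }\beta_*'(x)=-\ln(1-x)\ge x.\tag{11}$$

**Lemma 10.** *Use $\beta_*$ and let $0<\delta\le1/4$. Suppose that $|s_j-\mu_j|\le\delta\mu_j$ holds for all $j$, or that it holds for all $j\le i$ and $\sigma_i\le1/2$. Then $\ell_i\le(1+5\delta)\lambda$.*

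*Proof.* For $r\in[0,1]$ let $x=(s_1+\dots+s_{i-1}+rs_i)/n$ and $\sigma=\sigma_{i-1}+r\mu_i/n$. If $\sigma\le1/2$, we have $x\le(1+\delta)\sigma$. Otherwise we have $1-x\ge(1-\delta)(1-\sigma)$. Both imply $\beta_*'(x)\le(1+3\delta)\beta_*'(\sigma)$. By monotonicity of $\beta_*'$ and (11),
$$\ell_i\le s_i\int_0^1\beta_*'(x)\,dr\le(1+\delta)(1+3\delta)\,\mu_i\int_0^1\beta_*'(\sigma)\,dr\le(1+5\delta)\lambda.\qquad∎$$

We now prove Theorem 3, assuming the events of (4) and Lemma 7.

**Buckets of size above $n^{1/4}$.** Let $s_i>n^{1/4}$ and $\delta=n^{-1/9}$. By (4), $|s_j-\mu_j|\le\delta\mu_j$ for all $j\le i$. By (11), $\sigma_i\le2\lambda/\mu_i\le\delta$. So these buckets hold at most $2\delta n$ keys in total, and each has $\ell_i\le\lambda+o(1)$ by Lemma 10. By (3), they cost $O(\delta ne^\lambda)=o(Be^\lambda)$.

**Buckets of size at most $n^{1/4}$.** Take $v=0$ and $L=\lambda$ in Lemma 8. Then
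$$F_s\ge e^{-\sqrt\lambda}\Pr[\Gamma_1\ge\sqrt\lambda]=e^{-2\sqrt\lambda}=n^{-o(1)}.$$
For $s\le n^{1/4}$, Lemma 7 therefore gives
$$K_s+O(s)=nF_s\big(1+O(n^{-1/3})\big).\tag{12}$$
The error factor remains $1+o(1)$ when raised to any power up to $n^{1/4}$. Lemmas 6 and 8 then bound the cost of these buckets by
$$O(ne^{\lambda/2})+(1+o(1))\,n\sum_{s\ge1}\frac{F_s^{-s}}{s(s+1)}.$$
As $I(0)=C_*$, Lemma 8(iii) gives both upper bounds.

**The lower bound.** Let $\lambda\to\infty$ and fix $R$. Consider $s$ with $1/R\le\lambda/s\le R$, and put $s'=s+\lceil\sqrt s\rceil$. If $s<s_i\le s'$, the summand $j=s+1$ of (1) is at least
$$\frac1{s'}\int_{f_i}^{f_{i-1}}\Big(\frac n{u+s+1}\Big)^{s+1}du.$$
The intervals $[f_i,f_{i-1}]$ of these buckets tile $[K_s,K_{s'}]$. By (12), the summands with $j=s+1$ thus total at least
$$\frac n{ss'}\Big((1-o(1))F_s^{-s}-(1+o(1))F_{s'}^{-s}\Big).$$
By Lemma 8(i), $F_{s'}^{-s}\le e^{(\lambda+3)s/s'}=o(e^\lambda)$. Summing over $s$ and using Lemma 8(ii) gives
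$$W\ge(1-o(1))\,Be^\lambda\int_{1/R}^Re^{t-t^2/2}\,dt.$$
Letting $R\to\infty$ completes the proof. ∎

### A.4 Proof of Theorem 4

**The upper bound.** For $\lambda\le n^{2/3}$, use Proposition 9. For larger $\lambda$ we have $\xi=\sqrt\lambda$, and we use $\beta_*$. By (11), $\lambda=\mu_B\ln(en/\mu_B)$, so all $\mu_j\ge\lambda/\ln(en)$. By (4), Lemma 10 applies whp with $\delta=O(\ln n/\sqrt\lambda)$. Hence $W\le ne^{\lambda+O(\sqrt\lambda\ln n)}$.

**The lower bound.** We show that small work would determine some sum of bucket sizes more precisely than its random fluctuations allow. Put $D=\xi/\ln^2n$, so that $\ln n\le D\le\sqrt\lambda/\ln n$. Let $\mathcal E$ be the event that (4) holds and $W\le Be^{\lambda+D}$. We must show $\Pr[\mathcal E]=o(1)$.

On $\mathcal E$, every *deficit* $\lambda+2D-\ell_i$ is non-negative, by (3) and because a single key has weight at most $\ln n$. By (2), the deficits sum to at most $3DB$.

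Let $k=\lceil B\ln n/\sqrt\lambda\rceil$, which is at most $B/50$. Choose $N=\Theta(B/k)$ disjoint *groups* of $7k$ consecutive integers in $(B/4,B/2]$. Call a group *tight* if its deficits sum to at most $kD\ln n$. On $\mathcal E$, at least $N/2$ groups are tight. It therefore suffices to prove, uniformly for each group $(p,p+7k]$, that
$$\Pr[\mathcal E\text{ holds and the group is tight}]=o(1).\tag{13}$$
We first derive consequences of the event in (13).

*Weights in the group are $\Theta(1)$.* For $i>B/4$ we have $s_i\le4\lambda$, and at least $n/5$ keys precede the $i$-th placement. So the keys of this placement have weight at least $1/5$. The placements with $i>B/2$ have total weight at least $n/3$, by (2) and the non-negative deficits. The last $f$ keys weigh at most $f\ln(en/f)$, so these placements contain $\Omega(n)$ keys. Hence all keys placed in the group have weight $O(1)$.

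*Sizes in the group are spread out.* Split the group into seven blocks of length $k$. Let $\bar s_b$ be the mean of $s_i$ in block $b$, and let $\theta_b$ be the mean weight of the keys placed there. Tightness gives $\bar s_b\theta_b=\lambda+O(\sqrt\lambda)$, so $\bar s_b=\Theta(\lambda)$. The weights of successive keys increase by at least $1/n$, so
$$\theta_{b+1}-\theta_b\ge\frac{k\bar s_b}{2n}=\Omega\Big(\frac{\ln n}{\sqrt\lambda}\Big).$$
It follows that $\bar s_b-\bar s_{b+1}=\Omega(\sqrt\lambda\ln n)$. If two whole blocks lie between indices $i<j$, then $\sqrt{s_i}-\sqrt{s_j}=\Omega(\ln n)$. By (4), the unsorted sizes then satisfy $S_i>S_j$.

Now consider the buckets with original indices in $U=(p+2k,p+3k]$ and in $V=(p+7k,B]$. By the previous paragraph, those in $U$ have ranks in $(p,p+5k]$ in the placement order, and those in $V$ have ranks above $p+5k$. By (4), their total sizes satisfy $S_U=\Omega(k\lambda)$ and $S_V=\Omega(n)$.

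*Anti-concentration.* Condition only on the sizes $S_i$ with $i\notin U\cup V$. This fixes $n'=S_U+S_V$, and $S_U$ is binomial with $n'$ trials. Let $A$ and $A'$ be the sums of the $p$ largest and the $p+4k$ largest conditioned sizes. The event in (13) implies $A\ge n/5$ and
$$\sum_{i=p+1}^{p+5k}\ell_i=\sum_{u=A}^{A'+S_U-1}\ln\frac n{n-u}.$$
The left side must lie in a fixed interval of length $kD\ln n$. The right side grows by at least $1/5$ with each increment of $S_U$. So only $O(kD\ln n)$ values $x$ of $S_U$ are compatible with the event, and each has $\min\{x,n'-x\}=\Omega(k\lambda)$.

Whatever the parameter of the binomial distribution, Stirling's formula bounds the probability of such a value by
$$\binom{n'}x\Big(\frac x{n'}\Big)^x\Big(1-\frac x{n'}\Big)^{n'-x}=O\big((k\lambda)^{-1/2}\big).$$
Finally, $k/\lambda\le n\lambda^{-5/2}\ln n+1/\lambda\le2\xi^{-2}\ln n$. The probability in (13) is thus $O(D\ln n\sqrt{k/\lambda})=O(\ln^{-1/2}n)$. ∎

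## B Non-Minimal Perfect Hashing

We prove Theorem 5. Now $f_i=m-s_1-\dots-s_i$, and $m$ replaces $n$ in (1), (3), the weights and $T_s$. Note that $m\beta_*(\alpha)=BL$.

**The lower bound.** We have $\sum_i\ell_i=\sum_{u=0}^{n-1}\beta_*'(u/m)\ge BL-\beta_*'(\alpha)$. Convexity gives $\sum_ie^{\ell_i}=\Omega(Be^L)$. On the other hand, (3) and $w\ge n\ge B$ give $\sum_ie^{\ell_i}\le w+B\le2w$.

**The upper bound.** The function $\beta_*(\alpha x)/\beta_*(\alpha)$ equals $\beta_G$ for the profile
$$G(\mu)=(e^{-L/\mu}-1+\alpha)_+/\alpha,$$
which has $C_0=1/\alpha$. It satisfies $m-n+nG(\mu)\ge me^{-L/\mu}$. Take $F_s$ from Lemma 8 with $v=0$. As in (12), Lemma 7 gives whp
$$m-n+K_s-s\ge mF_s\big(1-O(n^{-1/3})\big)\qquad\text{for all }s\le n^{1/4}.$$
The proof of Lemma 6 applies with $m$ in place of $n$ and $m-n+K_s$ in place of $K_s$. By Lemma 8(iii), the buckets of sizes $2$ to $n^{1/4}$ therefore cost $O(me^L/L)=O(Be^L)$. Each bucket of size one costs at most $1/(1-\alpha)$.

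For the larger buckets, put $\sigma_i=(\mu_1+\dots+\mu_i)/m$. Then (11) holds with $m$ and $L$ in place of $n$ and $\lambda$, and so does the case $\sigma_i\le1/2$ of Lemma 10. The argument for large buckets in Section A.3 now bounds their cost by $O(n^{-1/9}me^L)=o(Be^L)$. ∎
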